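\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}

\title{\Large\bf A short proof of the grazing-sliding bifurcation diagram\\
for planar $\mathbb{Z}_2$-symmetric Filippov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Fang and Li determined how a $\mathbb{Z}_2$-symmetric planar Filippov system unfolds a figure eight loop made of two hyperbolic limit cycles that graze the discontinuity line at one point. We give a short, self-contained proof of their theorem. We solve the equation of an orbit arc with prescribed endpoints for one of the two parameters. The closed orbits that meet the discontinuity line then correspond to the solutions of a single scalar equation, whose left side is monotone or unimodal. The five bifurcation curves are five values of this function, and their asymptotics come from one quadratic form.
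\end{abstract}

\section{Introduction}

Models with dry friction, relays or threshold control lead to differential equations whose right side jumps across a curve. In the plane, once the curve is straightened, they take the form
\begin{equation}\label{sys}
(\dot x,\dot y)=Z(x,y)=
\begin{cases}
Z^+(x,y)&\text{in }\Sigma^+=\{y>0\},\\
Z^-(x,y)&\text{in }\Sigma^-=\{y<0\},
\end{cases}
\end{equation}
and the motion on $\Sigma=\{y=0\}$ is defined by Filippov's convention \cite{Fil}.

A {\it grazing-sliding bifurcation} takes place when a limit cycle of $Z^+$ or $Z^-$ becomes tangent to $\Sigma$. The codimension-one cases were classified in \cite{KRG}; see also \cite{BBCK,GST}. The codimension rises if the cycle is not hyperbolic \cite{CD}, if the other field is also tangent to $\Sigma$ at the grazing point \cite{LC}, or if the contact has higher order \cite{CFL2}. Related unfoldings, for closed orbits that pass from one side of $\Sigma$ to the other at a tangent point, are studied in \cite{AGN,CLL,FPT,NTZ}.

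If $Z$ is symmetric about the origin, a cycle that grazes $\Sigma$ there forms a figure eight with its reflection. Chen, Fang and Li \cite{CFL} proved that this configuration has codimension two among symmetric systems and found its bifurcation diagram. Their proof is the only earlier one we know. It expands two transition maps with Melnikov-type coefficients, using a computation from \cite{LC}, and locates the zeros of a displacement map by completing a square. Two more implicit equations decide when these zeros are admissible, and two more maps detect the sliding homoclinic orbits.

In this paper we prove the same results with one function. Let $b=\beta_1$ be the position of the fold of $Z^+$, and $\beta_2$ the height of its limit cycle. An arc of $Z^+$ joins $(u,0)$ to $(-v,0)$ for exactly one value $\beta_2=W(u,v,b)$. The function $W$ increases in $u$ and decreases in $v$, which forces all arcs of a closed orbit to be equal up to symmetry. As a result the grazing, sliding, homoclinic and crossing orbits are all given by the roots $s$ of
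$$
W\big(\max\{s,b\},\max\{s,-b\},b\big)=\beta_2 .
$$
The position of $s$ tells the kind of orbit, and the diagram is read from the graph of the left side. No transition map is differentiated along the loop, apart from the classical computation that identifies the parameters. The argument also proves that no other closed orbits occur, a step that \cite[Lemma 6.4]{CFL} states without details.

The theorems and the parameters $\beta_1,\beta_2$ are due to \cite{CFL}. Equations in both endpoints of an arc appear in the crossing systems of \cite{AGN}. Return maps that are constant on the orbits that slide are standard \cite{BBCK,KRG}, and following a family of cycles by solving for the parameter is an old device, familiar from rotated vector fields \cite{Duff}. Our contribution is the reduction to the equation above. We use no result on Filippov bifurcations from these works.

Section 2 fixes the terminology and Section 3 states the two theorems. Section 4 contains two lemmas on the smooth field $Z^+$. The theorems are proved in Sections 5 and 6, and Section 7 gives an example.

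\section{Notions}

Let $\mathfrak X$ be the Banach space of $C^k$ vector fields, $k\ge2$, on a large closed disc centred at the origin $O$. Consider \eqref{sys} with $Z^\pm=(f^\pm,g^\pm)\in\mathfrak X$. Orbits cross $\Sigma$ where $g^+g^->0$. A segment of $\Sigma$ on which $g^+g^-<0$ is a {\it sliding segment}; it is {\it stable} if $g^+<0<g^-$ and {\it unstable} otherwise. Orbits move along it according to
\begin{equation}\label{slide}
\dot x=\frac{g^+f^--g^-f^+}{g^+-g^-}.
\end{equation}
A simple zero of \eqref{slide} is a {\it pseudo-saddle} if it repels along a stable segment or attracts along an unstable one. A point of $\Sigma$ with $g^\pm=0$ and $f^\pm g^\pm_x\ne0$ is a {\it fold} of $Z^\pm$, {\it visible} if $\pm f^\pm g^\pm_x>0$. It is a {\it regular-fold} if the other field is transverse to $\Sigma$ there, and a {\it fold-fold} if it is a fold of both fields.

As in \cite{CFL}, a {\it cycle} is an isolated periodic orbit, and it may pass through folds. A cycle is {\it standard} if it misses $\Sigma$, {\it crossing} if it meets $\Sigma$ only at crossing points, and {\it sliding} if it contains a piece of a sliding segment. A cycle that passes through a fold without sliding is {\it grazing} if it stays on one side of $\Sigma$, and {\it critical crossing} otherwise. A sliding cycle is called stable or unstable as its sliding segment is. The hyperbolicity, multiplicity and stability of a crossing cycle are those of the fixed point of its return map. {\it Internal} and {\it external} stability refer to the nearby orbits on one side of a cycle.

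By a {\it closed orbit} we mean a periodic orbit, or an orbit homoclinic to an equilibrium of $Z^\pm$ or of \eqref{slide}. It is {\it one-zonal} or {\it two-zonal} according as it visits one or both of $\Sigma^\pm$.

\section{Main results}

We make two assumptions on the unperturbed system $Z_0$.
\begin{description}
\item[(H1)] $Z_0^+=(f_0,g_0)$ has an anticlockwise hyperbolic limit cycle $\Gamma_0\subset\Sigma^+\cup\{O\}$ through $O$, and $O$ is a fold of $Z_0^+$. Thus $f_0>0$, $g_0=0$ and $g_{0x}>0$ at $O$.
\item[(H2)] $Z_0$ belongs to the space $\Omega$ of symmetric systems, those with $Z^-(x,y)=-Z^+(-x,-y)$.
\end{description}
Then $\Upsilon_0=\Gamma_0\cup(-\Gamma_0)$ is a figure eight loop.

\begin{thm}[{\cite[Theorem 3.1]{CFL}}]\label{codim}
Assume {\rm(H1)} and {\rm(H2)}. For every sufficiently small neighborhood $\A$ of $\Upsilon_0$ there is a neighborhood $\mathcal U\subset\Omega$ of $Z_0$ in which the systems satisfying {\rm(H1)} with a loop in $\A$ form a $C^k$ submanifold of codimension two.
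\end{thm}

Now let $Z(\cdot\,;\alpha)\in\Omega$, $\alpha=(\alpha_1,\alpha_2)$, be a family with $Z(\cdot\,;0)=Z_0$, whose upper field $Z^+=(f,g)$ is $C^k$ in $(x,y,\alpha)$. Let $\gamma_0(t)$ be the solution on $\Gamma_0$ with $\gamma_0(0)=O$, and $T_0$ its minimal period. Put
$$
\lambda(t)=\exp\int_t^{T_0}(f_x+g_y)(\gamma_0(s);0)\,ds,\qquad
\kappa_i=\int_0^{T_0}\lambda(t)\,(fg_{\alpha_i}-gf_{\alpha_i})(\gamma_0(t);0)\,dt .
$$
The number $\lambda_0:=\lambda(0)$ is the multiplier of $\Gamma_0$ \cite[Section 3.4]{Perko}, so $\lambda_0\ne1$. The change $(x,y,t)\mapsto(-x,y,-t)$ inverts it, so it is enough to treat $\lambda_0<1$. A bar denotes evaluation at $(x,y;\alpha)=(0,0;0)$, and we set
$$
c=\frac{\bar g_x}{2\bar f}>0,\qquad K=\frac{c}{1-\lambda_0}.
$$

\begin{thm}[{\cite[Theorem 3.2]{CFL}}]\label{main}
Assume {\rm(H1)}, {\rm(H2)}, $\lambda_0<1$ and
\begin{equation}\label{nd}
\kappa_1\bar g_{\alpha_2}-\kappa_2\bar g_{\alpha_1}\ne0 .
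\end{equation}
For every sufficiently small neighborhood $\A$ of $\Upsilon_0$ there are a neighborhood $U^*$ of $\alpha=0$, a $C^k$ change of parameters $\beta=(\varphi_1(\alpha),\varphi_2(\alpha))$ on $U^*$ that fixes $0$, and $C^k$ functions $\psi_1,\dots,\psi_5$ on $\varphi_1(U^*)$ with the following properties. First,
\begin{equation}\label{asym}
\psi_i(\beta_1)=c_iK\beta_1^2+\bigO(|\beta_1|^3),\qquad
(c_1,\dots,c_5)=\Big(\frac{4\lambda_0}{1-\lambda_0},\ 4\lambda_0,\ -4,\ \lambda_0,\ -1\Big).
\end{equation}
In particular each $\psi_i$ is quadratically tangent to $\beta_2=0$, and for $\beta_1\neq0$
$$
\psi_1>\psi_2>\psi_4>0>\psi_5>\psi_3 .
$$
Second, if $\beta_1=0$, then $O$ is a fold-fold. If $\beta_1\ne0$, the points $(\pm\beta_1,0)$ are regular-folds and bound a sliding segment with the pseudo-saddle $O$. The segment is stable for $\beta_1>0$ and unstable for $\beta_1<0$. Third, for $\beta\ne0$ the closed orbits in $\A$ are exactly those in Table~\ref{diagram}.
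\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\hline
(1a)&$\beta_1=0$&$\beta_2>0$&$\mathsf S$\\
(1b)&&$\beta_2<0$&$\mathsf C$\\
\hline
(2a)&$\beta_1>0$&$\beta_2>0$&$\mathsf S$\\
(2b)&&$\beta_2=0$&two internally stable grazing cycles\\
(2c)&&$\psi_5<\beta_2<0$&two stable one-zonal sliding cycles\\
(2d)&&$\beta_2=\psi_5$&two one-zonal sliding homoclinic orbits to $O$\\
(2e)&&$\psi_3<\beta_2<\psi_5$&one stable two-zonal sliding cycle\\
(2f)&&$\beta_2=\psi_3$&one externally stable critical crossing cycle\\
(2g)&&$\beta_2<\psi_3$&$\mathsf C$\\
\hline
(3a)&$\beta_1<0$&$\beta_2>\psi_1$&$\mathsf S$\\
(3b)&&$\beta_2=\psi_1$&$\mathsf S$, one externally stable crossing cycle of multiplicity two\\
(3c)&&$\psi_2<\beta_2<\psi_1$&$\mathsf S$, $\mathsf C$, one hyperbolically unstable crossing cycle inside $\mathsf C$\\
(3d)&&$\beta_2=\psi_2$&$\mathsf S$, $\mathsf C$, one externally unstable critical crossing cycle\\
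(3e)&&$\psi_4<\beta_2<\psi_2$&$\mathsf S$, $\mathsf C$, one unstable two-zonal sliding cycle\\
(3f)&&$\beta_2=\psi_4$&$\mathsf S$, $\mathsf C$, two one-zonal sliding homoclinic orbits to $O$\\
(3g)&&$0<\beta_2<\psi_4$&$\mathsf S$, $\mathsf C$, two unstable one-zonal sliding cycles\\
(3h)&&$\beta_2=0$&$\mathsf C$, two internally stable grazing cycles\\
(3i)&&$\beta_2<0$&$\mathsf C$\\
\hline
\end{tabular}
\caption{The closed orbits in $\A$. Here $\psi_i=\psi_i(\beta_1)$, $\mathsf S$ stands for two hyperbolically stable standard cycles, and $\mathsf C$ for one hyperbolically stable crossing cycle.}
\label{diagram}
\end{table}

\section{Preliminary lemmas}

In this section we assume only (H1), and we consider $Z^+$ on both sides of $\Sigma$.

\begin{lm}\label{param}
For small $\alpha$, the field $Z^+$ has exactly one tangency $(\varphi_1(\alpha),0)$ with $\Sigma$ near $O$, and exactly one periodic orbit $\Gamma_\alpha$ near $\Gamma_0$. This orbit is hyperbolic, has the stability of $\Gamma_0$, and passes through a point $(\varphi_1(\alpha),\varphi_2(\alpha))$ near $O$. The map $\varphi=(\varphi_1,\varphi_2)$ is $C^k$, $\varphi(0)=0$, and
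$$
\det D\varphi(0)=\frac{\kappa_1\bar g_{\alpha_2}-\kappa_2\bar g_{\alpha_1}}{(1-\lambda_0)\bar f\bar g_x}.
$$
\end{lm}

\begin{proof}
The Implicit Function Theorem for $g(x,0;\alpha)=0$ gives $\varphi_1$, with $\partial_i\varphi_1(0)=-\bar g_{\alpha_i}/\bar g_x$. Let $P(y;\alpha)$ be the Poincar\'e map of $Z^+$ on the line $x=\varphi_1(\alpha)$ near $O$. Since $P_y(0;0)=\lambda_0\ne1$, the same theorem gives its fixed point $\varphi_2(\alpha)$, and hence $\Gamma_\alpha$.

The rest is the classical Melnikov computation. Let $\gamma_\alpha$ be the solution with $\gamma_\alpha(0)=\varphi(\alpha)$, let $z=\partial_{\alpha_i}\gamma_\alpha|_{\alpha=0}$, and put $m=fz_2-gz_1$ along $\gamma_0$. The variational equation gives
$$
\dot m=(f_x+g_y)m+fg_{\alpha_i}-gf_{\alpha_i},\qquad\text{so}\qquad m(T_0)=\lambda_0m(0)+\kappa_i .
$$
As every $\gamma_\alpha$ is periodic, $z(T_0)-z(0)$ is parallel to $Z_0^+(O)=(\bar f,0)$. Hence $m(T_0)=m(0)=\bar f\,\partial_i\varphi_2(0)$. Thus $\partial_i\varphi_2(0)=\kappa_i/((1-\lambda_0)\bar f)$, and the determinant follows.
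\end{proof}

We write $b=\varphi_1(\alpha)$ and $\sigma=g/f$, and omit the parameter from the notation. Fix $\delta>0$ so small that $f>0$, $|\sigma|<1/2$ and $\sigma_x>0$ for $|x|,|y|\le2\delta$ and small $\alpha$. Then $\sigma(x,0)$ has the sign of $x-b$. In the square $Q=[-\delta,\delta]^2$ the orbits of $Z^+$ are graphs of solutions of $dy/dx=\sigma$, run from left to right. We may assume that $\Gamma_0\cap Q$ is a single graph.

The {\it level} of such a graph is its height at $x=b$. Let $H(x,y)$ be the level of the graph through $(x,y)$, and put $h(x)=H(x,0)$. Because $\Gamma_0$ meets $\Sigma$ only at $O$, an orbit that leaves $Q$ with a small level $\eta$ stays in $\Sigma^+$ until it returns to $Q$. Its level is then $P(\eta)$.

\begin{lm}\label{level}
The function $h$ is $C^k$ in $(x,\alpha)$, $h'(x)$ has the sign of $b-x$, and
\begin{equation}\label{h}
h(x)=-\big(c+\bigO(|x|+|\alpha|)\big)(x-b)^2 .
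\end{equation}
A graph of level $\eta$ passes above, through or below $(x,0)$ according as $\eta-h(x)$ is positive, zero or negative. In particular $\Gamma_\alpha$ lies in $\Sigma^+$ if $\varphi_2>0$, touches $\Sigma$ only at $(b,0)$ if $\varphi_2=0$, and enters $\Sigma^-$ if $\varphi_2<0$.
\end{lm}

\begin{proof}
The function $H$ is $C^k$ and satisfies $H(b,y)=y$, $H_y>0$ and $H_x+\sigma H_y=0$. So $h(b)=0$ and $h'(x)=-\sigma(x,0)H_y(x,0)$, which has the sign of $b-x$. Since $\sigma_x$ and $H_y$ are $C^1$, with $\bar\sigma_x=2c$ and $\bar H_y=1$, we have $h'(x)=-(2c+\bigO(|x|+|\alpha|))(x-b)$. Integration gives \eqref{h}. The other claims hold because $H$ increases in $y$ and $\Gamma_\alpha$ has level $\varphi_2$.
\end{proof}

\section{Proof of Theorem \ref{codim}}

Identify $\Omega$ with $\mathfrak X$ through $Z\mapsto Z^+$. The evaluation map $(p,Z^+)\mapsto Z^+(p)$ is $C^k$ \cite{AR}, so the constructions of Section 4 apply with $\alpha=Z^+-Z_0^+\in\mathfrak X$ as the parameter. They give a $C^k$ map $\varphi$ from a neighborhood of $Z_0$ to $\mathbb R^2$. By Lemmas \ref{param} and \ref{level}, the set in the theorem is $\varphi^{-1}(0)$.

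Consider the family $Z^+=(f_0,\ g_0+\alpha_1+\alpha_2yf_0)$, modelled on the example in \cite[Section 7]{CFL}. It has $\bar g_{\alpha_1}=1$, $\bar g_{\alpha_2}=0$ and $\kappa_2=\int_0^{T_0}\lambda(t)\,(yf_0^2)(\gamma_0(t))\,dt>0$. By Lemma \ref{param}, the derivative of $\varphi$ at $Z_0$ is onto. Hence $\varphi$ is a submersion near $Z_0$, and $\varphi^{-1}(0)$ is a $C^k$ submanifold of codimension two. \qed

\section{Proof of Theorem \ref{main}}

By Lemma \ref{param} and \eqref{nd}, $\beta=\varphi(\alpha)$ is a $C^k$ change of parameters near $0$. From now on $\beta$ is the parameter and is small. Thus $b=\beta_1$ and $P(\beta_2)=\beta_2$. We begin with the motion on $\Sigma$.

\begin{lm}\label{sigma}
Near $O$, orbits cross $\Sigma$ upwards where $x>|b|$ and downwards where $x<-|b|$. The points $(\pm b,0)$ are visible folds of $Z^\pm$. For $b\neq0$ they are regular-folds, and the segment between them is sliding, stable if $b>0$ and unstable if $b<0$. On its closure the sliding velocity has the sign of $bx$, and $O$ is a pseudo-saddle.
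\end{lm}

\begin{proof}
We omit the argument $y=0$. The functions $g^+(x)=g(x)$ and $g^-(x)=-g(-x)$ have the signs of $x-b$ and $x+b$, and their zeros are simple. Also $f^+>0>f^-$. This gives all but the last sentence. Equation \eqref{slide} reads
$$
\dot x=-\frac{f(x)f(-x)}{g(x)+g(-x)}\,\big(\sigma(x)-\sigma(-x)\big).
$$
For $|x|\le|b|$ the denominator has the sign of $-b$. Since $\sigma_x>0$, the last factor has the sign of $x$ and a simple zero at $0$.
\end{proof}

An {\it upper arc of type} $(u,v)$ is a piece of an orbit of $Z^+$ that runs from $(u,0)$ to $(-v,0)$ and otherwise lies in $\Sigma^+$. Its reflection in $O$, which runs from $(-u,0)$ to $(v,0)$, is the {\it lower arc} of the same type. For small $u$ and $v$, the sign of $g$ at the two ends forces $u\ge b$ and $v\ge-b$.

\begin{lm}\label{arcs}
There are $\varepsilon>0$ and a $C^k$ function $W(u,v,b)$ on $[-\varepsilon,\varepsilon]^3$ such that, for $b\le u\le\varepsilon$ and $-b\le v\le\varepsilon$, arcs of type $(u,v)$ exist if and only if $\beta_2=W(u,v,b)$. Moreover,
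\begin{gather}
W(b,-b,b)=0,\qquad W_u>0\ \text{ for }u>b,\qquad W_v<0\ \text{ for }v>-b,\label{mono}\\
W(u,v,b)=K\big[\lambda_0(u-b)^2-(v+b)^2\big]+\bigO\big(\|(u,v,b)\|^3\big).\label{quad}
\end{gather}
\end{lm}

\begin{proof}
By Lemma \ref{level}, the orbit of $Z^+$ from $(u,0)$ has level $h(u)\le0$ and stays above $\Sigma$ until it returns to $Q$, with level $\eta=P(h(u))$. Suppose that $\eta>0$. Then $\eta>h(u)$, and $P$ is an increasing contraction, so all later levels are small and exceed $\eta$. The orbit never meets $\Sigma$ again. If $\eta\le0$, it first meets $\Sigma$ at the point $x\le b$ with $h(x)=\eta$. Hence arcs of type $(u,v)$ exist if and only if
$$
D(u,v,\beta):=P(h(u))-h(-v)=0 .
$$
Write $P(y)=\beta_2+(\lambda_0+\bigO(|y|+|\beta|))(y-\beta_2)$. With $r=\|(u,v,\beta)\|$, \eqref{h} gives
$$
D=\big(1-\lambda_0+\bigO(r)\big)\beta_2-c\big[\lambda_0(u-b)^2-(v+b)^2\big]+\bigO(r^3).
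$$
So $D_{\beta_2}>0$ near the origin, and the Implicit Function Theorem solves $D=0$ as $\beta_2=W(u,v,b)$. Substituting $\beta_2=W=\bigO(\|(u,v,b)\|)$ in the last display gives \eqref{quad}. Finally, $D$ vanishes at $(u,v,\beta_2)=(b,-b,0)$, and
$$
W_u=-P'(h(u))\,h'(u)/D_{\beta_2},\qquad W_v=-h'(-v)/D_{\beta_2}.
$$
Lemma \ref{level} now gives \eqref{mono}.
\end{proof}

Put $w(s,b)=W(s,s,b)$. By \eqref{quad}, $w_{ss}(0,0)=-2c$, and we reduce $\varepsilon$ so that $w_{ss}<0$ on $[-\varepsilon,\varepsilon]^2$. We take $\A$ so small that $\A\cap\Sigma\subset\{|x|<\varepsilon\}$ and that, for small $\beta$, the field $Z^\pm$ has no equilibrium in $\A\cap\overline{\Sigma^\pm}$ and no periodic orbit there other than $\pm\Gamma_\alpha$. The function that governs the diagram is
$$
\Phi_b(s)=W\big(\max\{s,b\},\max\{s,-b\},b\big),\qquad -|b|\le s\le\varepsilon .
$$

\begin{lm}\label{closed}
Let $\beta\ne0$. Each root $s$ of $\Phi_b(s)=\beta_2$ gives the following closed orbits, and every closed orbit in $\A$ that meets $\Sigma$ arises in this way.
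\begin{center}
\begin{tabular}{ll}
$s=-|b|<0$&two grazing cycles\\
$-|b|<s<0$&two one-zonal sliding cycles\\
$s=0\ne b$&two one-zonal sliding homoclinic orbits to $O$\\
$0<s<|b|$&one two-zonal sliding cycle\\
$s=|b|>0$&one critical crossing cycle\\
$s>|b|$&one crossing cycle, which meets $\Sigma$ at $(\pm s,0)$
\end{tabular}
\end{center}
\end{lm}

\begin{proof}
First let $b\ge0$. By Lemma \ref{sigma}, an upper arc that ends at $(-v,0)$ is continued as follows.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item If $v>b$, the orbit crosses $\Sigma$ at $(-v,0)$.
\item If $0<v\le b$, it is at $(-b,0)$ or slides there, and it leaves along $Z^-$.
\item If $-b\le v<0$, it is at $(b,0)$ or slides there, and it leaves along $Z^+$.
\item If $v=0<b$, it has reached the pseudo-saddle. A homoclinic orbit that ends here begins by sliding from $O$ to $(b,0)$ or $(-b,0)$, where it leaves along $Z^+$ or $Z^-$.
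\item If $v=0=b$, it can leave $\Sigma$ only from $O$.
\end{itemize}
Lower arcs are continued symmetrically. So on a closed orbit, an arc of type $(u,v)$ is followed, in cyclic order, by an arc of type $(u',v')$ with $u'=\max\{v,b\}$.

Take a closed orbit in $\A$ that meets $\Sigma$. Its pieces off $\Sigma$ are arcs. There is at least one, because sliding is monotone, and there are finitely many, because each makes a full turn. List their types periodically as $(u_n,v_n)$, $n\in\mathbb Z$. Then
$$
W(u_n,v_n,b)=\beta_2,\qquad u_{n+1}=\max\{v_n,b\}.
$$
By \eqref{mono}, $v_n$ is an increasing function of $u_n$, so $u_{n+1}$ is a nondecreasing function of $u_n$. The sequence $(u_n)$ is therefore monotone. Being periodic, it is constant. So all the arcs have one type $(u,v)$, with $u=\max\{v,b\}$, and $s=v$ is a root of $\Phi_b(s)=\beta_2$.

Conversely, a root $s$ gives an upper and a lower arc of type $(\max\{s,b\},s)$, and the rules above close them up. Each closes on its own if $s\le0$, and the two join into one orbit if $s>0$. There is sliding exactly when $|s|<b$. This is the list in the lemma; the case $s=b=0$ does not occur, since $\Phi_0(0)=0$ and $\beta\ne0$.

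Now let $b<0$. The change $(x,y,t)\mapsto(-x,y,-t)$ replaces $b$ by $-b$ and the type $(u,v)$ by $(v,u)$, and it preserves each kind of closed orbit in the list. The argument above used only Lemma \ref{sigma} and the increasing relation between $u$ and $v$, and both survive this change. So the closed orbits correspond to the arcs with $v=\max\{u,-b\}$. With $s=u$, these are again the roots of $\Phi_b(s)=\beta_2$.
\end{proof}

\begin{lm}\label{shape}
There are $C^k$ functions $\psi_1,\dots,\psi_5$ satisfying \eqref{asym} such that the following hold for small $b$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[\rm(1)] If $b\ge0$, then $\Phi_b$ is strictly decreasing, and $\Phi_b'<0$ on $(b,\varepsilon]$. Its values at $-b,0,b$ are $0,\psi_5(b),\psi_3(b)$.
\item[\rm(2)] If $b<0$, then $\Phi_b$ increases strictly up to a point $s_*>|b|$ and then decreases strictly. On $(|b|,\varepsilon]$ we have $\Phi_b''<0$. Its values at $-|b|,0,|b|,s_*$ are $0,\psi_4(b),\psi_2(b),\psi_1(b)$.
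\end{itemize}
\end{lm}

\begin{proof}
On $[-|b|,|b|]$ the function $\Phi_b(s)$ equals $W(b,s,b)$ if $b\ge0$ and $W(s,-b,b)$ if $b<0$. By \eqref{mono} it starts from $0$, and it decreases strictly in the first case and increases strictly in the second.

On $[|b|,\varepsilon]$ it equals the concave function $w(s,b)$. The quadratic part of $w$ is $q(s,b)=K[\lambda_0(s-b)^2-(s+b)^2]$. The Implicit Function Theorem for $w_s=0$ shows that $w(\cdot,b)$ has its maximum at a point $s_*(b)$ of class $C^{k-1}$, with
$$
s_*(b)=-\frac{1+\lambda_0}{1-\lambda_0}\,b+o(b).
$$
So $s_*\le0$ if $b\ge0$, and $s_*>|b|$ if $b<0$. This proves (1) and (2) with
\begin{gather*}
\psi_1(b)=w(s_*(b),b),\qquad \psi_2(b)=W(-b,-b,b),\qquad \psi_3(b)=W(b,b,b),\\
\psi_4(b)=W(0,-b,b),\qquad \psi_5(b)=W(b,0,b).
\end{gather*}
The last four are $C^k$, and \eqref{quad} gives their expansions. The first is $C^k$ because $\psi_1'(b)=w_b(s_*(b),b)$. Both $w(\cdot,b)$ and $q(\cdot,b)$ have their maxima at points $s=\bigO(|b|)$, where they differ by $\bigO(|b|^3)$. Since $\max_sq=4\lambda_0Kb^2/(1-\lambda_0)$, this gives the expansion of $\psi_1$.
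\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Lemmas \ref{shape} and \ref{sigma} give the first two assertions. It remains to verify Table~\ref{diagram}.

{\it Existence and number.} The closed orbits in $\A$ that miss $\Sigma$ can only be $\pm\Gamma_\alpha$. By Lemmas \ref{param} and \ref{level}, they give the pair $\mathsf S$ exactly when $\beta_2>0$.

The other closed orbits come from the roots of $\Phi_b(s)=\beta_2$. We have $\Phi_0<0$ on $(0,\varepsilon]$. By continuity, $\Phi_b(\varepsilon)<\beta_2$ for small $\beta$, and all roots tend to $0$ as $\beta\to0$. So the orbits in Lemma \ref{closed} lie in $\A$ once $U^*$ is small. Lemma \ref{shape} counts the roots.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item If $b\ge0$, there is no root for $\beta_2>0$ and one for $\beta_2\le0$. As $\beta_2$ decreases through $0,\psi_5,\psi_3$, this root increases through $-b,0,b$.
\item If $b<0$, the interval $[-|b|,s_*]$ contains one root for $0\le\beta_2\le\psi_1$ and none otherwise. As $\beta_2$ increases through $0,\psi_4,\psi_2,\psi_1$, this root increases through $-|b|,0,|b|,s_*$. The interval $(s_*,\varepsilon]$ contains one root for $\beta_2<\psi_1$ and none otherwise.
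\end{itemize}
By Lemma \ref{closed}, the number and kind of closed orbits are as in every row of the table.

{\it Stability.} For the sliding cycles this is part of Lemma \ref{sigma}. The grazing cycles are $\pm\Gamma_\alpha$ with $\beta_2=0$. Orbits just inside $\Gamma_\alpha$ keep a positive level, so they never meet $\Sigma$ and converge to $\Gamma_\alpha$.

Let $s\ge|b|$ be a root. For $x>|b|$ near $s$, let $(x,T(x))$ be the type of the arc from $(x,0)$, so that $h(-T(x))=P(h(x))$. By Lemma \ref{level}, $T(x)>|b|$, the map $T$ is $C^k$ with $T'>0$, and $T(x)\to s$ as $x\to s$. By symmetry the return map is $R=T\circ T$. The Mean Value Theorem gives
\begin{align*}
\Phi_b(x)-\beta_2&=W(x,x,b)-W(x,T(x),b)=-W_v(x,\xi_1,b)\,(T(x)-x),\\
R(x)-x&=(1+T'(\xi_2))\,(T(x)-x),
\end{align*}
with $\xi_1,\xi_2$ between $x$ and $T(x)$. By \eqref{mono}, $R(x)-x$ is a positive multiple of $\Phi_b(x)-\beta_2$, and if $s>|b|$ the factor has a positive limit as $x\to s$.

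So a crossing cycle is hyperbolically stable if $\Phi_b'(s)<0$ and hyperbolically unstable if $\Phi_b'(s)>0$. If $s=s_*$, it has multiplicity two and $R(x)<x$ for $x>s$, so it is externally stable. In (3c) the unstable cycle has the smaller $s$ and is therefore the inner one. Finally, just to the right of $|b|$ the function $\Phi_b$ decreases if $b>0$ and increases if $b<0$. So the critical crossing cycle is externally stable in (2f) and externally unstable in (3d).
\end{proof}

\section{Example}

The parameters $\beta$ can be seen directly in the symmetric family with upper field
$$
Z^+=\big(1-y,\ x-\alpha_1+y(1-y)E\big),\qquad E=(x-\alpha_1)^2+(y-1)^2-(1-\alpha_2)^2 .
$$
Here $\dot E=-2y(1-y)^2E$, so the circle $E=0$ is a periodic orbit. Its lowest point is $(\alpha_1,\alpha_2)$ and the fold is $(\alpha_1,0)$. For $\alpha=0$ we have $\gamma_0(t)=(\sin t,1-\cos t)$ and
$$
\lambda_0=\exp\Big(-2\int_0^{2\pi}(1-\cos t)\cos^2t\,dt\Big)=e^{-2\pi}<1 .
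$$
Thus (H1) holds and $\beta=\alpha$, so \eqref{nd} holds by Lemma \ref{param}. The family realizes every row of Table~\ref{diagram}, with $K=1/(2-2e^{-2\pi})$ in \eqref{asym}.

\begin{thebibliography}{99}
\small
\bibitem{AR} R. Abraham, J. Robbin, {\it Transversal Mappings and Flows}, Benjamin, New York, 1967.

\bibitem{AGN} K. S. Andrade, O. M. L. Gomide, D. D. Novaes, Bifurcation diagrams of global connections in Filippov systems, arXiv:1905.11950.

\bibitem{BBCK} M. di Bernardo, C. J. Budd, A. R. Champneys, P. Kowalczyk, {\it Piecewise-smooth Dynamical Systems: Theory and Applications}, Springer, London, 2008.

\bibitem{CFL} X. Chen, Z. Fang, T. Li, Grazing-sliding bifurcations in planar $\mathbb Z_2$-symmetric Filippov systems, arXiv:2506.01066.

\bibitem{CFL2} X. Chen, Z. Fang, T. Li, Bifurcations of grazing loops of arbitrary tangent multiplicity in piecewise-smooth systems, arXiv:2605.05939.

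\bibitem{CLL} X. Chen, J. Li, T. Li, Crossing-sliding bifurcations in planar $\mathbb Z_2$-symmetric Filippov systems, arXiv:2512.15336.

\bibitem{CD} A. Colombo, F. Dercole, Discontinuity induced bifurcations of nonhyperbolic cycles in nonsmooth systems, {\it SIAM J. Appl. Dyn. Syst.} {\bf 9} (2010), 62--83.

\bibitem{Duff} G. F. D. Duff, Limit-cycles and rotated vector fields, {\it Ann. of Math.} {\bf 57} (1953), 15--31.

\bibitem{Fil} A. F. Filippov, {\it Differential Equations with Discontinuous Righthand Sides}, Kluwer, Dordrecht, 1988.

\bibitem{FPT} E. Freire, E. Ponce, F. Torres, On the critical crossing cycle bifurcation in planar Filippov systems, {\it J. Differential Equations} {\bf 259} (2015), 7086--7107.

\bibitem{GST} M. Guardia, T. M. Seara, M. A. Teixeira, Generic bifurcations of low codimension of planar Filippov systems, {\it J. Differential Equations} {\bf 250} (2011), 1967--2023.

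\bibitem{KRG} Yu. A. Kuznetsov, S. Rinaldi, A. Gragnani, One-parameter bifurcations in planar Filippov systems, {\it Int. J. Bifurcation and Chaos} {\bf 13} (2003), 2157--2188.

\bibitem{LC} T. Li, X. Chen, Degenerate grazing-sliding bifurcations in planar Filippov systems, {\it J. Differential Equations} {\bf 269} (2020), 11396--11434.

\bibitem{NTZ} D. D. Novaes, M. A. Teixeira, I. O. Zeli, The generic unfolding of a codimension-two connection to a two-fold singularity of planar Filippov systems, {\it Nonlinearity} {\bf 31} (2018), 2083--2104.

\bibitem{Perko} L. Perko, {\it Differential Equations and Dynamical Systems}, 3rd ed., Springer, New York, 2001.
\end{thebibliography}

\end{document}
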